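# SCARF RESOLUTIONS BY DELETION AND LINK

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a field $k$, put $S=k[x_1,\dots,x_n]$, and consider a monomial ideal $M\subseteq S$ with minimal monomial generating set $G$. Bayer, Peeva and Sturmfels [BPS] discovered that, when the exponents in $G$ have no ties, the minimal free resolution of $S/M$ can be read off from the least common multiples of the generators. This note proves their theorem by one short induction, using only the definitions.

For a finite set $I$ of monomials, write $m_I$ for its least common multiple, with $m_\emptyset=1$. We abbreviate $I\cup\{g\}$ and $I\setminus\{g\}$ to $I\cup g$ and $I\setminus g$, whether or not $g\in I$.

**Construction 1.1.** *(The Scarf complex [Sca], [BPS])* Set
$$\Delta_M:=\{\,I\subseteq G \ :\ m_J\neq m_I \text{ for every other subset } J \text{ of } G\,\}.$$
This family is closed under taking subsets (see Lemma 2.1). Order $G$ in any way. For a simplicial complex $\Delta$ on $G$, let $\mathbf F_\Delta$ be the free $S$-module with a basis element $e_I$, of homological degree $|I|$ and multidegree $m_I$, for each $I\in\Delta$. Its differential is
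$$d(e_I)=\sum_{j=1}^{p}(-1)^{j+1}\,\frac{m_I}{m_{I\setminus g_j}}\;e_{I\setminus g_j}\qquad\text{for } I=\{g_1<\dots<g_p\}.\tag{1.1}$$

**Definition 1.2.** A set of monomials is *generic* if no two of its members have equal positive degree in any variable. The ideal $M$ is *generic* if $G$ is.

The theorem in question [BPS, Theorem 3.2] says that $\mathbf F_{\Delta_M}$ is a minimal free resolution of $S/M$ for every generic $M$. Earlier proofs follow three lines.

* **Reducing Taylor's resolution.** The proof in [BPS], extended in [MSY], splits Taylor's resolution into a minimal and a trivial part. It locates $\mathbf F_{\Delta_M}$ inside the minimal part and excludes further syzygies by Hochster's formula. Other reductions appear in [Yu] and, through discrete Morse theory, in [BW].
* **Convexity.** The Scarf complex is realized in the boundary of a polyhedron in [BPS, §4] and [BS].
* **Combinatorial topology.** Olteanu and Welker [OW] apply Quillen's fiber lemma and the crosscut theorem to the lcm-lattice. Bauer and Isenmann [BI] collapse Scarf's complexes one coordinate at a time, by constructing a matching and proving that it is acyclic.

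The proof below needs no auxiliary resolution, Betti number formula, polyhedron, poset or matching. It rests on one observation: *if a generator has the highest degree in some variable, then its deletion and its link are both Scarf complexes on the remaining generators.* For the link, one includes the chosen generator in every least common multiple.

**Example 1.3.** Number the generators of
$$\langle x^4,\ y^4,\ z^4,\ xy^2z^3,\ x^3yz^2,\ x^2y^3z\rangle$$
from $1$ to $6$. The Scarf complex has facets $126,135,156,234,246,345,456$ [BPS, Example 4.7]. Deleting the vertex $x^4$ leaves $234,246,345,456$, the Scarf complex of the other five generators. Including $x^4$ in every least common multiple makes the variable $x$ irrelevant and turns those five into $y^4,\,z^4,\,y^2z^3,\,yz^2,\,y^3z$. Their Scarf complex is the path with edges $26,65,53$, which is the link of $x^4$. $\square$

The ingredients have precedents. Induction by deletion and link is the method of Kahn, Saks and Sturtevant [KSS]. Its algebraic counterpart is the mapping cone proof that Taylor's complex is exact (see [Me, §3]). Alesandroni [Al, Theorem 4.1] splits Betti numbers along generators of strictly highest degree in a variable, by cancellations in Taylor's resolution. Finally, for generic $M$ the faces of $\Delta_M$ are the free sets of a convex geometry, and complexes of free sets are known to be contractible (see [ER]). In that language our step is the familiar removal of an extreme point. The contribution of this note is to show that this step alone proves the theorem.

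Section 2 contains the whole proof and relies on no cited result. Sections 3 and 4 are supplements. They show that the same induction gives the contractibility of $\Delta_M$, and the extensions in [MSY] and [OW] to ideals with ties.

## 2. Generic monomial ideals

A simplicial complex is *acyclic* if its chain complex over $k$, with the empty face included, is exact. Thus a point is acyclic, and so is the *void* complex, which has no faces at all.

For a finite set $A$ of monomials and a monomial $b$, define
$$\Delta(A,b):=\{\,I\subseteq A\ :\ \text{no } g\in A \text{ divides } \operatorname{lcm}(b,\,m_{I\setminus g})\,\}.\tag{2.1}$$
The condition is preserved when $I$ shrinks, so this is a simplicial complex.

**Lemma 2.1.** *For every monomial ideal $M$ we have $\Delta_M=\Delta(G,1)$.*

*Proof:* If $g\in G$ divides $m_{I\setminus g}$, then $I\cup g$ and $I\setminus g$ are different sets with the same least common multiple, and one of them is $I$. Conversely, let $m_I=m_J$ with $J\ne I$. If there is a $g\in J\setminus I$, it divides $m_I=m_{I\setminus g}$. If not, there is a $g\in I\setminus J$, and it divides $m_J$, which divides $m_{I\setminus g}$. $\square$

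**Lemma 2.2.** *If $A$ is nonempty and generic, then $\Delta(A,b)$ is acyclic for every $b$.*

*Proof:* We use induction on $|A|$. If a member of $A$ divides $b$, the complex is void. Otherwise some member of $A$ has higher degree than $b$ in some variable $x$. Let $v\in A$ have the highest $x$-degree. By genericity no other member reaches that degree, so $v$ does not divide $\operatorname{lcm}(b,m_{A\setminus v})$. The case $g=v$ can therefore be dropped from (2.1). For $I\subseteq A\setminus v$ this gives
$$\begin{aligned}
I\in\Delta(A,b)&\iff I\in D:=\Delta(A\setminus v,\ b),\\
I\cup v\in\Delta(A,b)&\iff I\in L:=\Delta(A\setminus v,\ \operatorname{lcm}(b,v)).
\end{aligned}\tag{2.2}$$
If $A=\{v\}$, then $\Delta(A,b)$ is a point. Otherwise the deletion $D$ and the link $L$ are acyclic by induction.

Write a cycle of $\Delta(A,b)$ as $z=z'+v\wedge z''$, with $z'$ a chain of $D$ and $z''$ a chain of $L$. Here $v\wedge{}$ puts $v$ in front of each oriented simplex, so that $\partial(v\wedge c)=c-v\wedge\partial c$. The terms of $\partial z=0$ that contain $v$ give $\partial z''=0$. Hence $z''=\partial w$ for a chain $w$ of $L$. Then $z+\partial(v\wedge w)=z'+w$ is a cycle of $D$, and so a boundary. Thus $z$ is a boundary. $\square$

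**Theorem 2.3.** (Bayer, Peeva, Sturmfels) *For generic $M$, the complex $\mathbf F_{\Delta_M}$ is a minimal free resolution of $S/M$.*

*Proof:* As in [BPS, §2], we work in one multidegree at a time. Fix a monomial $m$, and let $A$ be the set of members of $G$ that divide $m$. The part of $\mathbf F_{\Delta_M}$ in multidegree $m$ has the $k$-basis
$$(m/m_I)\,e_I,\qquad I\in\Delta_M,\quad I\subseteq A,$$
and (1.1) acts on this basis as the simplicial boundary. A generator outside $A$ divides no $m_I$ with $I\subseteq A$. So, by Lemma 2.1, this part is the chain complex of $\Delta(A,1)$.

If $m\in M$, then $A$ is nonempty and generic, and this part is exact by Lemma 2.2. If $m\notin M$, then $A$ is empty, and this part is $k\cdot m\,e_\emptyset$ in homological degree $0$. Hence $\mathbf F_{\Delta_M}$ has homology $S/M$ in degree $0$ and no other homology.

The resolution is minimal because no coefficient $m_I/m_{I\setminus g_j}$ in (1.1) equals $1$, by the definition of $\Delta_M$. $\square$

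**Remark 2.4.** The proof never divides by a scalar, so it gives exactness over any commutative ring $k$. Genericity is used once, to exclude a tie for the highest $x$-degree.

## 3. Contractibility

A simplicial complex is *nonevasive* if it is a point, or if it has a vertex whose deletion and link are both nonevasive. Every nonevasive complex is collapsible [KSS], and hence contractible. The next statement therefore includes the contractibility theorem [BPS, Theorem 4.1]. For collapsibility, compare [BI].

**Corollary 3.1.** *If $M$ is generic, nonzero and proper, then $\Delta_M$ is nonevasive.*

*Proof:* We show by induction that $\Delta(A,b)$ is void or nonevasive whenever $A$ is nonempty and generic. Suppose it is not void, and choose $v$ as in Lemma 2.2. If $A=\{v\}$, the complex is a point. Otherwise $D$ contains the empty face, so it is nonevasive by induction. If $L$ is void, then $\Delta(A,b)=D$. If not, then $v$ is a vertex, and its link $L$ is nonevasive by induction.

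Finally, $G$ is nonempty because $M\ne0$, and $\Delta(G,1)$ is not void because $M\neq S$. $\square$

## 4. Ties

Say that $g$ *strictly divides* $m$ if $\deg_x g<\deg_x m$ for every variable $x$ that divides $g$. In place of (2.1), consider the simplicial complex
$$B(A,b):=\{\,I\subseteq A\ :\ \text{no } g\in A \text{ strictly divides } \operatorname{lcm}(b,\,m_I)\,\}.$$
Then $B_M:=B(G,1)$ is the *Buchberger complex* of $M$. Olteanu and Welker [OW] proved that it is contractible and supports a resolution. Our induction gives both facts.

**Theorem 4.1.** *For every nonzero proper monomial ideal $M$, the complex $B_M$ is nonevasive and $\mathbf F_{B_M}$ is a free resolution of $S/M$.*

*Proof:* Let $A$ be any nonempty finite set of monomials. If a member of $A$ strictly divides $b$, then $B(A,b)$ is void. Otherwise there is a variable $x$ in which some member of $A$ has degree at least $\max(1,\deg_x b)$. Let $v\in A$ be any member of highest $x$-degree. Then
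$$\deg_x v=\deg_x\operatorname{lcm}(b,m_A)>0,$$
so $v$ strictly divides none of the monomials $\operatorname{lcm}(b,m_I)$ with $I\subseteq A$. Hence (2.2) holds with $B$ in place of $\Delta$. The rest of the proof of Lemma 2.2, the exactness argument of Theorem 2.3, and the proof of Corollary 3.1 now apply to $B$ without any genericity assumption. $\square$

This yields the Scarf resolution under the wider notion of genericity introduced in [MSY]. The comparison of the two complexes below is essentially [MSY, Lemma 1.4].

**Corollary 4.2.** (Miller, Sturmfels, Yanagawa) *Let $M$ be nonzero and proper. Suppose that, whenever distinct $g,h\in G$ have equal positive degree in some variable, a member of $G$ strictly divides $\operatorname{lcm}(g,h)$. Then $\Delta_M=B_M$, and $\mathbf F_{\Delta_M}$ is a minimal free resolution of $S/M$.*

*Proof:* If $g\in G$ strictly divides $m_I$, then $m_{I\setminus g}=m_I$, so $I\notin\Delta_M$ by Lemma 2.1.

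Conversely, let $I\notin\Delta_M$, so that some $g\in G$ divides $m_{I\setminus g}$. If it does so strictly, then $I\notin B_M$. If not, some $h\in I\setminus g$ has the same positive degree as $g$ in some variable. A member of $G$ then strictly divides $\operatorname{lcm}(g,h)$, which divides $m_I$. Again $I\notin B_M$.

Thus $\Delta_M=B_M$. Exactness follows from Theorem 4.1, and minimality holds as in Theorem 2.3. $\square$
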